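\documentclass[aps,prc,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\bs}{\bar{\sigma}}

\begin{document}

\title{Mass bound and chiral partner nature of the $D_{0}$ meson\\ from crossing symmetry in the $D\pi$ scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive a sum rule which relates the chiral low-energy theorem to the pole positions of the $s$-wave $D\pi$ amplitude in the heavy quark limit. It holds for resonances of any width and needs no unitarization scheme. When the $t$-channel cut is neglected, crossing symmetry fixes the sign of the background term. Elastic scattering must then have a scalar pole, and a single resonance must lie within $\sqrt{8\pi/3}\,f_{\pi}=267$ MeV of the $D$ mass. For a single resonance we find all possible pole positions, and prove that its squared axial coupling to $D$, defined through the sum rule, is between $1$ and $4/3$ of that of a pure chiral partner. The $D_{0}$ meson therefore acts as the chiral partner of $D$ even if it is dynamically generated, and it must respond to a reduction of the chiral condensate. Published poles near 2.1 GeV supply 85--105\% of the sum rule, while a pole at $2318-135i$ MeV supplies 18\%. The nearby $t$-channel cut preserves the required sign at leading chiral order.
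\end{abstract}

\maketitle

\section{Introduction}

Mesons with one heavy quark are a simple probe of the spontaneous breaking of chiral symmetry. If the symmetry were unbroken, the pseudoscalar $D$ would be degenerate with a scalar state, its chiral partner~\cite{Nowak,Bardeen}. In the broken phase, the same symmetry dictates an attractive $D\pi$ interaction~\cite{Weinberg,Tomozawa}, which can generate a scalar resonance as a hadronic molecule~\cite{Kolomeitsev,Guo06}. The broad $D_{0}$ meson is a candidate for both roles.

Sugiura and Hyodo~\cite{SH} put the two mechanisms into one model by unitarizing the tree amplitude of the linear sigma model. With a bare mass and a subtraction constant they fitted a pole at $2318-135i$ MeV. This pole hardly moved when the chiral condensate was reduced by 30\%, from which they concluded that the molecular component dominates and hides the chiral partner nature.

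Unitarized chiral perturbation theory constrained by lattice QCD favors a lighter pole, at $2105-102i$ MeV~\cite{Albaladejo} or, most recently, $2094-111i$ MeV~\cite{Zhuang}, together with a second pole near 2.45 GeV. The $B$ decay data support this picture~\cite{Du21}. Direct lattice determinations~\cite{Gayer,Yan} still depend strongly on the parametrization of the amplitude~\cite{Luo}. All these poles are found in specific amplitudes with fitted constants, in which the left-hand cut is omitted or taken from perturbation theory (see also Ref.~\cite{Lutz}). They do not tell us which pole positions are allowed in general. Which pole is the partner of $D$ was also left open in the thermal study of Ref.~\cite{Montana}.

Here we address both questions by imposing crossing symmetry. Our approach has three ancestors. The Adler-Weisberger sum rule~\cite{Adler,Weisberger} was applied to heavy mesons in Ref.~\cite{Chow}; it involves cross sections rather than poles. The product representation of the $S$ matrix~\cite{Zheng,Wang} separates the poles from a background, which is usually estimated in perturbation theory, and it yields sum rules for narrow resonances at large $N_{c}$~\cite{GSZ}. The elastic two-channel static model was solved, up to arbitrary meromorphic functions, in Refs.~\cite{Wanders,Martin,Meshcheryakov}. The new step is to factorize the \emph{ratio} of the two isospin $S$ matrices on \emph{half} of the physical sheet. The background then has a definite sign, and the arbitrary function in the ratio is fixed by counting resonances.

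Section~\ref{sec:form} contains the sum rule, the mass bound, and the solution with one resonance. In Sec.~\ref{sec:num} we apply them to $D_{0}$ and to its dependence on the condensate. Section~\ref{sec:sum} collects the conclusions and their limitations.

\section{Formulation}\label{sec:form}

\subsection{$D\pi$ scattering in the heavy quark limit}

For $M_{D}\to\infty$ the pion energy is $\omega=\sqrt{s}-M_{D}$. We write $m=m_{\pi}$ and $\kappa=\sqrt{m^{2}-\omega^{2}}$, with $\re\kappa>0$ on the physical sheet. The pion momentum is $q=i\kappa$. The $s$-wave $S$ matrices for isospin $1/2$ and $3/2$ are $S_{j}=1-2\kappa F_{j}$ with $j=1,3$, and $F_{j}(m)=a_{j}$ are the scattering lengths. We define
\begin{align}
 S_{1}=S^{+}+2S^{-},\quad S_{3}=S^{+}-S^{-},\quad R=\frac{S_{1}}{S_{3}} .
\end{align}
The continuation of $S_{j}$ through the elastic cut is $1/S_{j}$. A resonance is thus a conjugate pair of zeros of $S_{j}$ on the physical sheet, and a virtual state is a real zero.

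Let $\mathcal{D}$ be the half plane $\re\omega>0$ cut along $\omega\geq m$. The variables
\begin{align}
 \omega=m\sin\theta,\quad z=\frac{\omega}{\kappa}=\tan\theta
\end{align}
map $\mathcal{D}$ onto $0<\re\theta<\pi/2$ and onto $\re z>0$. On the boundary $z=i\tau$, the part $|\tau|>1$ is the two sides of the unitarity cut, and $|\tau|<1$ is the imaginary axis $\omega=iy$. The threshold is at $z=\infty$, and $\omega=\infty$ is at $z=\pm i$. We use the following properties.

(i) \emph{Analyticity.} The $S_{j}$ are real analytic in $\mathcal{D}$, so there is no $s$-wave bound state. They are continuous up to the boundary, where their zeros, if any, are isolated and of finite order. At infinity $|S_{j}|\leq Ce^{c|\omega|}$, and along $\arg\omega=\pi/4$ they do not decay as fast as $e^{-c'|\omega|^{2}}$ for any $c'>0$.

(ii) \emph{Unitarity.} On the cut $|S_{j}|=\eta_{j}\leq 1$, with $\eta_{j}=1$ in the elastic region.

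(iii) \emph{Low-energy theorem.} We have $S_{j}(0)\neq 0$ and
\begin{align}
 R=1-\frac{3z}{A}+\mathcal{O}(z^{2}),\quad A\equiv\frac{4\pi\bs^{2}}{m^{2}} .
 \label{eq:LET}
\end{align}
This expresses the Weinberg-Tomozawa relation $F_{1}-F_{3}\simeq 3\omega/(8\pi\bs^{2})$. We take Eq.~\eqref{eq:LET} as the definition of $\bs$. Up to relative corrections of order $m^{2}$ it is the pion decay constant, which is the condensate of the linear sigma model.

(iv) \emph{Crossing.} The $S_{j}$ continue analytically across the imaginary axis, $S^{+}$ is even in $\omega$, and $S^{-}$ is odd.

For a static target, crossing reverses $\omega$ at fixed $t$ and $q^{2}$, so it commutes with the $s$-wave projection. The projection covers $t$ from $0$ to $4\kappa^{2}$, and meets the cut $t\geq 4m^{2}$ only for imaginary $\omega$. Property (iv) thus keeps the $u$-channel cut exactly and neglects the $t$-channel cut. We examine this approximation in Sec.~\ref{subsec:corr}.

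\subsection{Sum rule for the poles}

We first use only (i)--(iii). Since $\re\kappa\geq|\im\omega|$, the functions $S_{j}e^{-c(\kappa+\omega)}$ are bounded in $\re z>0$. A bounded analytic function is the product of a Blaschke product over its zeros, an outer function fixed by its boundary modulus, and a singular factor~\cite{Duren}. The measure of the singular factor can only be supported at the boundary zeros and at $z=\pm i$. This set is countable, so the measure consists of point masses. A point mass at $z_{0}$ forces the decay $\exp(-c'/|z-z_{0}|)$ in nontangential directions. This is excluded by (i), because $\omega^{2}\simeq im^{2}/[2(z-i)]$ near $z=i$. For the same reason $e^{-c(\kappa+\omega)}$ is outer. Hence, for real $x>0$,
\begin{align}
 \ln|R(x)|&=\sum_{n}\nu_{n}\ln\left|\frac{x-z_{n}}{x+z_{n}^{*}}\right|\nonumber\\
 &\quad+\frac{x}{\pi}\int_{-\infty}^{\infty}d\tau\,\frac{\ln|R(i\tau)|}{x^{2}+\tau^{2}} ,
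 \label{eq:PJ}
\end{align}
where $\nu_{n}=+1$ for the zeros of $S_{1}$ and $-1$ for those of $S_{3}$, counted with multiplicity.

We divide by $x$ and let $x\to 0$. The zeros stay away from $z=0$, so the Blaschke condition gives $\sum\re(1/z_{n})<\infty$. Also, $\ln|R(i\tau)|=\mathcal{O}(\tau^{2})$ by Eq.~\eqref{eq:LET}. Dominated convergence then gives
\begin{align}
 -\frac{3}{A}=-2\sum_{n}\nu_{n}\re\frac{1}{z_{n}}
 +\frac{2}{\pi}\int_{0}^{\infty}\frac{d\tau}{\tau^{2}}\ln|R(i\tau)| .
\end{align}
The measure $d\tau/\tau^{2}$ is $m^{2}d\omega/(q\omega^{2})$ on the cut and $m^{2}dy/(\kappa y^{2})$ on the imaginary axis. Multiplying by $A/3$, we obtain the sum rule
\begin{align}
 \sum_{S_{1}=0}w(\omega_{n})+I_{\rm in}=1+I_{\rm cr}+\sum_{S_{3}=0}w(\omega_{n}) ,
 \label{eq:SR}
\end{align}
where
\begin{align}
 w(\omega)&=\frac{8\pi\bs^{2}}{3m^{2}}\,\re\frac{\kappa}{\omega}>0 ,\\
 I_{\rm in}&=\frac{8\bs^{2}}{3}\int_{m}^{\infty}\frac{d\omega}{q\omega^{2}}\ln\frac{\eta_{3}}{\eta_{1}} ,
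 \label{eq:Iin}\\
 I_{\rm cr}&=\frac{8\bs^{2}}{3}\int_{0}^{\infty}\frac{dy}{\kappa y^{2}}
 \ln\left|\frac{S_{1}}{S_{3}}\right|_{\omega=iy} .
 \label{eq:Icr}
\end{align}

A resonance at $\sqrt{s}=M_{D}+\omega_{R}$ contributes two zeros, and we define its strength by
\begin{align}
 h^{2}\equiv 2w(\omega_{R})
 =\frac{16\pi\bs^{2}}{3m^{2}}\left|\im\sqrt{1-\frac{m^{2}}{\omega_{R}^{2}}}\right| .
 \label{eq:h}
\end{align}
For a narrow state, $\omega_{R}=\Delta-i\Gamma/2$, this becomes
\begin{align}
 \Gamma=h^{2}\,\frac{3\Delta^{2}q}{8\pi\bs^{2}} .
\end{align}
In this limit $h$ is the usual axial coupling between $D_{0}$ and $D$~\cite{Chow}, and $h=1$ for the pure chiral doublet in the Lagrangian of Ref.~\cite{SH}. Equation~\eqref{eq:h} extends this measure of the chiral partner nature to any width, using only the pole position. It is a weight in a sum rule, not a probability.

\subsection{Bound on the $D_{0}$ mass}

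We now add (iv). On the imaginary axis $\omega^{*}=-\omega$, so $S^{+}$ is real and $S^{-}$ is imaginary. The last term of the identity
\begin{align}
 |S_{1}|^{2}-|S_{3}|^{2}=3|S^{-}|^{2}+6\,\re(S^{+}S^{-*})
 \label{eq:diff}
\end{align}
then vanishes, and $I_{\rm cr}>0$. Poles with isospin $3/2$ only increase the right-hand side of Eq.~\eqref{eq:SR}. Therefore
\begin{align}
 \sum_{S_{1}=0}w(\omega_{n})>1-I_{\rm in} .
 \label{eq:ineq}
\end{align}
In particular, \emph{a scalar pole with isospin $1/2$ must exist} whenever $I_{\rm in}<1$.

To locate it, put $u=\kappa/\omega$, so that $m^{2}/\omega^{2}=1+u^{2}$. From $|1+u^{2}|^{2}=(|u|^{2}-1)^{2}+4(\re u)^{2}$ we have $2\,\re u\leq m^{2}/|\omega|^{2}$, that is,
\begin{align}
 w(\omega)\leq\frac{4\pi\bs^{2}}{3|\omega|^{2}} .
\end{align}
Let $\epsilon$ be the sum of $I_{\rm in}$ and the weights of all zeros of $S_{1}$ other than the $D_{0}$ pair. Then $h^{2}>1-\epsilon$, and for $\epsilon<1$
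\begin{align}
 |\omega_{R}|<\sqrt{\frac{8\pi}{3(1-\epsilon)}}\;\bs .
 \label{eq:bound}
\end{align}
For a single elastic resonance $\epsilon=0$, and the bound contains nothing but $\bs$. If the elastic amplitude has $N$ resonances and no virtual state, the same argument gives $|\omega_{R}|<\sqrt{8\pi N/3}\,\bs$ for the nearest one.

\subsection{Solution with one resonance}\label{subsec:sol}

Suppose that (i)--(iv) hold with $\eta_{j}=1$, that $S_{1}$ has exactly two zeros in $\mathcal{D}$, and that $S_{3}$ has none. As in the static model~\cite{Wanders,Martin,Meshcheryakov}, we introduce
\begin{align}
 B=-\frac{S^{+}}{S^{-}},\quad R=\frac{B-2}{B+1} .
\end{align}
We show that necessarily
\begin{align}
 B=\frac{\theta}{\pi}+A\cot\theta+\alpha\tan\theta,\quad \alpha>0 .
 \label{eq:B}
\end{align}

On the imaginary axis $\re B=0$, or $|R+1/2|=3/2$. On the cut $|R|=1$, or $\re B=1/2$. Thus $1\leq|R|\leq 2$ on the boundary. By the factorization above, $R$ is a Blaschke product of degree two times an outer function with modulus between 1 and 2. So $R$ is bounded, and the maximum principle gives $|R+1/2|<3/2$ in $\mathcal{D}$. This means $\re B>0$.

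By the Herglotz representation~\cite{Duren}, $\re B$ is the Poisson integral of a positive measure. Its absolutely continuous part is that of $\theta/\pi$. Its singular part is carried by $z=\pm i$ and by the boundary points with $R=1$. The latter are isolated, because $R$ continues analytically by reflection. Using reality and Eq.~\eqref{eq:LET}, we find
\begin{align}
 B=\frac{\theta}{\pi}+\frac{A}{z}+\alpha z
 +\sum_{k}\left(\frac{c_{k}}{z-i\tau_{k}}+\frac{c_{k}}{z+i\tau_{k}}\right),
\end{align}
with $\alpha,c_{k}\geq 0$ and $\tau_{k}>0$.

We now count the solutions of $B=L$ for large real $L$. Near a point mass $c$ at $z_{0}$, one has $B=[c+o(1)]/(z-z_{0})$ nontangentially. Rouch\'e's theorem then gives one solution in the disk $|z-z_{0}-c/L|<c/(2L)$. The same holds for the mass $\alpha$ at infinity, in the variable $1/z$. On the other hand, $B=L$ means $R=(L-2)/(L+1)<1$. Since $|R|$ is at least the modulus of the Blaschke product, which tends to 1 at the boundary, Rouch\'e's theorem gives exactly two solutions. There are thus at most two point masses. One is at $z=0$, so all $c_{k}$ vanish. Because $\re\theta/\pi<1/2$, the solutions must then be close to $z=0$ or $z=\infty$, and for $\alpha=0$ there would be only one. This proves Eq.~\eqref{eq:B}.

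Conversely, every $\alpha>0$ occurs. For Eq.~\eqref{eq:B}, the equation $B=L$ has two solutions for all $L>1/2$, since they cannot reach the boundary as $L$ is lowered. Let $\kappa_{1,2}$ be those for $L=1$, and set
\begin{align}
 S_{1}&=Q\,\frac{B(B-2)}{B^{2}-1},\quad S_{3}=Q\,\frac{B}{B-1},\nonumber\\
 Q&=e^{2r\kappa}\prod_{k=1}^{2}\frac{\kappa_{k}-\kappa}{\kappa_{k}+\kappa} .
\end{align}
The factor $Q$ is even in $\omega$, has unit modulus on the cut, and cancels the poles at $B=\pm 1$. Since $B$ is odd, (i)--(iv) are satisfied and the physical sheet is free of poles. The real constant $r$ can be chosen to give the Adler zero, $S_{j}(0)=1$.

The parameter $\alpha$ is observable. At threshold $R\simeq 1-2\kappa(a_{1}-a_{3})$, so
\begin{align}
 \alpha=\frac{3}{2m(a_{1}-a_{3})} .
 \label{eq:alpha}
\end{align}
It is also related to the Lagrangian of Ref.~\cite{SH}, where the bare splitting is $\Delta=\Delta_{m}\bs/f_{\pi}$. The $\sigma$ exchange cancels in the isospin difference, and the $s$- and $u$-channel $D_{0}$ exchanges give
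\begin{align}
 F_{1}-F_{3}=\frac{3\omega}{8\pi\bs^{2}}\,\frac{\Delta^{2}}{\Delta^{2}-\omega^{2}} .
\end{align}
At tree level $B=3/[2\kappa(F_{1}-F_{3})]$. This is Eq.~\eqref{eq:B} without the loop term $\theta/\pi$, with
\begin{align}
 \alpha=A-\frac{4\pi f_{\pi}^{2}}{\Delta_{m}^{2}} .
 \label{eq:match}
\end{align}
We use Eq.~\eqref{eq:match} to define the renormalized $\Delta_{m}$. The pure Weinberg-Tomozawa interaction corresponds to $\Delta_{m}=\infty$. No independent subtraction constant remains.

The pole is the solution of
\begin{align}
 \frac{\theta}{\pi}+A\cot\theta+\alpha\tan\theta=2 .
 \label{eq:pole}
\end{align}
For a resonance, write $\theta=\xi+i\zeta$ with $\zeta>0$, and $z=|z|e^{i\phi}$. The real and imaginary parts are
\begin{align*}
 (A/|z|+\alpha|z|)\cos\phi&=2-\xi/\pi ,\\
 (A/|z|-\alpha|z|)\sin\phi&=\zeta/\pi .
\end{align*}
We eliminate $\alpha$ and use $\cot\phi=\sin 2\xi/\sinh 2\zeta$ and $h^{2}=4A\cos\phi/(3|z|)$. This gives
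\begin{align}
 h^{2}=\frac{4}{3}-\frac{1}{3\pi}\left[2\xi-\frac{2\zeta}{\sinh 2\zeta}\sin 2\xi\right] .
 \label{eq:curve}
\end{align}
Together with Eq.~\eqref{eq:h}, this is a relation between mass and width with no free parameter. Since $0<2\xi<\pi$, the bracket lies between $0$ and $\pi$, and
\begin{align}
 1<h^{2}<\frac{4}{3} .
 \label{eq:window}
\end{align}
A single resonance thus has at least the full strength of a chiral partner, whether or not the interaction contains a bare state.

\subsection{$t$-channel cut and finite $D$ mass}\label{subsec:corr}

The sum rule~\eqref{eq:SR} does not use (iv), and the bound~\eqref{eq:bound} needs only $I_{\rm cr}\geq 0$. At small $y$, the effect of the $t$-channel cut on this sign can be calculated. For a static source, chiral perturbation theory for $(D,D^{*})$~\cite{Wise} is that of the nucleon with $g_{A}$ replaced by the $D^{*}D\pi$ coupling $g$, because the light degrees of freedom have spin and isospin $1/2$. At one loop, the $t$-channel cut of the isovector non-spin-flip amplitude is that of $\omega G(t)/(2f_{\pi}^{2})$~\cite{BKM97}. Here $G$ is the isovector charge form factor, with $G(0)=1$ and~\cite{BKM96}
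\begin{align}
 \im G=\sqrt{1-\frac{4m^{2}}{t}}\;\frac{t-4m^{2}+g^{2}(5t-8m^{2})}{96\pi f_{\pi}^{2}} .
\end{align}
At $\omega=iy+0$ with $y>0$, the projection runs along the lower side of this cut. The leading imaginary and real parts of $S^{-}$ are therefore
\begin{align}
 S^{-}\simeq-\frac{\kappa y}{4\pi f_{\pi}^{2}}
 \left[i+\frac{1}{4\kappa^{2}}\int_{4m^{2}}^{4\kappa^{2}}dt\,\im G\right] .
\end{align}
We insert this and $S^{+}\simeq 1$ in Eq.~\eqref{eq:diff}, and substitute $t=4(m^{2}+v^{2})$. At leading chiral order,
\begin{align}
 &|S_{1}|^{2}-|S_{3}|^{2}=3\left(\frac{\kappa y}{4\pi f_{\pi}^{2}}\right)^{2}[1-2\chi(y)] ,\\
 &\chi(y)=\frac{1}{3\kappa^{3}y}\int_{0}^{y}dv\,\frac{(1+5g^{2})v^{4}+3g^{2}m^{2}v^{2}}{\sqrt{m^{2}+v^{2}}} .\nonumber
\end{align}
A term-by-term comparison of the integrand with $d(\kappa^{3}y)/dy=(4y^{4}+5m^{2}y^{2}+m^{4})/\kappa$ gives
\begin{align}
 \chi(y)\leq\frac{1+5g^{2}}{12} .
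\end{align}
The sign is therefore preserved for $g^{2}<1$. For $g=0.57$~\cite{BaBar} we have $1-2\chi>0.56$. The nucleon, with $g_{A}>1$, has no such margin. Its lowest $S_{11}$ pole lies almost on the $t$-channel cut~\cite{Cao}, and Eq.~\eqref{eq:ineq} should not be applied to it. This calculation does not control large $y$, nor higher orders such as the isoscalar two-pion exchange.

A second sum rule holds at finite $M_{D}$. Let $\omega=(s+m^{2}-M_{D}^{2})/(2\sqrt{s})$ be the center-of-mass pion energy. Then $\mathcal{D}$ is the region $|s|>M_{D}^{2}-m^{2}$ without the negative axis and the unitarity cut. With the standard analytic structure of partial waves~\cite{Ditsche}, it contains no left-hand singularity. We multiply Eq.~\eqref{eq:PJ} by $x$ and let $x\to\infty$, where $\kappa\simeq m/x$. The zeros $z_{n}$ are bounded and $\ln|R(i\tau)|$ vanishes at large $\tau$, so
\begin{align}
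 m(a_{1}-a_{3})=\sum_{n}\nu_{n}\re z_{n}-\frac{1}{\pi}\int_{0}^{\infty}d\tau\ln|R(i\tau)| .
 \label{eq:SR2}
\end{align}
This uses neither the heavy quark limit nor the chiral expansion. A resonance supplies the fraction
\begin{align}
 P=\frac{2\,\re z_{R}}{m(a_{1}-a_{3})}
 \label{eq:P}
\end{align}
of the left-hand side.

\section{Numerical analysis}\label{sec:num}

\subsection{$D_{0}$ resonance}

All numbers below follow by inserting published values in the formulas above; no fit is made. As in Ref.~\cite{SH}, we use $m=138$ MeV, $M_{D}=1867$ MeV, and $\bs=f_{\pi}=92.4$ MeV, so that $A=5.634$. The bound~\eqref{eq:bound} becomes
\begin{align}
 |\omega_{R}|<\frac{267\text{ MeV}}{\sqrt{1-\epsilon}} .
\end{align}
For $\epsilon=0$ the $D_{0}$ mass is below 2.14 GeV. Recoil corrections to $\omega_{R}$ are of relative order $|\omega_{R}|/M_{D}$, or about 15\%.

Table~\ref{tab:poles} gives the strengths of published poles. For $P$ we take $a_{1}=0.37$ fm and $a_{3}=-0.10$ fm~\cite{Liu}. The poles near 2.1 GeV nearly saturate both sum rules, whereas the pole of Ref.~\cite{SH} supplies less than one fifth. The agreement of $h^{2}$ and $P$ indicates that the heavy quark limit is not responsible for this contrast. The higher pole at $2451-134i$ MeV~\cite{Albaladejo} would give $h^{2}=0.09$ if it were on the second sheet. In the sense of Eq.~\eqref{eq:h}, the chiral partner of $D$ is the lower pole.

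\begin{table}[tb]
\caption{\label{tab:poles}Strength $h^{2}$, Eq.~\eqref{eq:h}, and fraction $P$, Eq.~\eqref{eq:P}, for the central values of published poles.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
Ref. & $\sqrt{s}$ (MeV) & $|\sqrt{s}-M_{D}|$ (MeV) & $h^{2}$ & $P$\\
\hline
\cite{SH} & $2318-135i$ & 471 & 0.18 & 0.18\\
\cite{Albaladejo} & $2105-102i$ & 259 & 0.85 & 0.90\\
\cite{Zhuang} & $2094-111i$ & 253 & 0.97 & 1.00\\
\cite{Montana} & $2082-86i$ & 232 & 1.05 & 1.17
\end{tabular}
\end{ruledtabular}
\end{table}

The regions that we do not control have small weights. Per unit of $\ln|R|$, Eq.~\eqref{eq:Iin} above the $D\eta$ threshold $\omega_{0}=548$ MeV and Eq.~\eqref{eq:Icr} above $y_{0}=300$ MeV contribute
\begin{align}
 \frac{8\bs^{2}}{3m^{2}}\left(1-\sqrt{1-m^{2}/\omega_{0}^{2}}\right)&=0.04 ,\\
 \frac{8\bs^{2}}{3m^{2}}\left(\sqrt{1+m^{2}/y_{0}^{2}}-1\right)&=0.12 .
\end{align}
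Suppose that multipion production is negligible below $\omega_{0}$, and that $|S_{1}|\geq|S_{3}|$ for $y<y_{0}$. The pole at $2318-135i$ MeV could then be the only one only if the weighted geometric mean of $|S_{1}/S_{3}|$ over the two regions were below $e^{-0.82/0.16}\simeq 0.006$.

Solutions of Eq.~\eqref{eq:pole} are listed in Table~\ref{tab:sol}, with $\theta$ given so that they can be checked by substitution. As $\Delta_{m}$ ranges from 157 MeV to infinity, the width changes by more than a factor of ten, but the vacuum masses in the table stay between 2.02 and 2.08 GeV. The second row has $|\omega_{R}|=244$ MeV, so the constant in Eq.~\eqref{eq:bound} cannot be lowered by more than 10\%.

\begin{table}[tb]
\caption{\label{tab:sol}Solutions of Eq.~\eqref{eq:pole} with $\bs=\Phi f_{\pi}$. The pole is at $\omega_{R}=m\sin\theta^{*}$. Energies are in MeV.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
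$\Phi$ & $\Delta_{m}$ & $\alpha$ & $\theta$ & $\omega_{R}$ & $h^{2}$\\
\hline
1 & $\infty$ & 5.634 & $0.674+1.253i$ & $163-173i$ & 1.23\\
1 & 451 & 5.106 & $0.821+1.252i$ & $191-151i$ & 1.20\\
1 & 278 & 4.250 & $1.058+1.152i$ & $209-96i$ & 1.15\\
1 & 157 & 1.281 & $1.391+0.496i$ & $153-13i$ & 1.07\\
0.7 & 278 & 1.377 & $1.087+0.666i$ & $150-46i$ & 1.17
\end{tabular}
\end{ruledtabular}
\end{table}

To select the physical solution, we multiply $a_{1}-a_{3}=0.47$ fm by $1+m/M_{D}$, which removes the kinematic recoil factor. Equation~\eqref{eq:alpha} gives $\alpha=4.25$, and the pole is at
\begin{align}
 \sqrt{s}=2076-96i\text{ MeV} .
\end{align}
This agrees with the last three rows of Table~\ref{tab:poles} within the expected recoil correction. The input $a_{1}$ comes from a unitarized analysis of lattice data, so the agreement is not a fully independent test. It does show that one threshold parameter suffices to fix both the mass and the width.

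The amplitude $T=V/(1-VG_{D\pi})$ of Ref.~\cite{SH}, with tree amplitude $V$ and loop function $G_{D\pi}$, is not crossing symmetric, and this has a visible consequence. With the fitted subtraction constant, $G_{D\pi}=3.39/(16\pi^{2})$ at threshold. It increases as $s$ is lowered, so it stays positive. At $\sqrt{s}=M_{D}$ one has $V\simeq 2.9$ and $G_{D\pi}\simeq 0.025$, so $1-VG_{D\pi}>0$. Below this point $V$ is real and continuous until its $u$-channel logarithm diverges to $+\infty$ at $\sqrt{s}=(M_{D}^{2}-m^{2})/(2024\text{ MeV})=1713$ MeV. Hence $T$ has a pole on the \emph{physical} sheet between 1713 and 1867 MeV. By crossing, such a pole would require a $D\pi$ bound state between $M_{D}$ and the threshold, which is not observed.

\subsection{Reduction of chiral condensate}

Following Ref.~\cite{SH}, we set $\bs=\Phi f_{\pi}$ at fixed pion mass. For a given $\omega_{R}$, Eq.~\eqref{eq:h} scales as $\Phi^{2}$. By Eq.~\eqref{eq:window}, a single resonance cannot keep its position relative to $M_{D}$ once $\Phi\leq\sqrt{3}/2$. Moreover,
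\begin{align}
 |\omega_{R}|<\Phi\times 267\text{ MeV} ,
\end{align}
however the other parameters depend on $\Phi$. At $\Phi=0.7$ the bound is 187 MeV, well below the vacuum value $|\omega_{R}|=230$ MeV.

If $\Delta_{m}$ is held fixed, as in Ref.~\cite{SH}, we obtain the last row of Table~\ref{tab:sol}. A 30\% reduction of the condensate lowers the $D_{0}$-$D$ splitting by 28\%, from 209 to 150 MeV, and halves the width. We do not go to much smaller $\Phi$ at fixed $m$, where chiral corrections and the $D\sigma$ channel become important. The bound itself is uniform in $m$, and under its assumptions it forces $\omega_{R}\to 0$ as $\bs\to 0$.

These constraints also apply to the solution without a bare state. Insensitivity to the condensate is therefore not a signature of a $D\pi$ molecule. For the $\sigma$ meson, a similar resemblance between a dynamically generated state and a chiral partner was observed in the models of Ref.~\cite{HJK}.

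\section{Summary}\label{sec:sum}

We have derived the sum rules~\eqref{eq:SR} and \eqref{eq:SR2} for the poles of the $s$-wave $D\pi$ amplitude. They allow any number of resonances, any width, and inelasticity. With crossing symmetry, the first one requires a scalar pole unless inelasticity alone saturates it, and gives the mass bound~\eqref{eq:bound}. For one elastic resonance, all possible pole positions follow from Eq.~\eqref{eq:pole} and satisfy $1<h^{2}<4/3$. The chiral partner and the molecule are then two descriptions of the same state. It lies near 2.1 GeV and approaches $D$ when the condensate decreases. This reverses the conclusion of Ref.~\cite{SH} that the $D\pi$ dressing hides the chiral partner nature.

The inequalities are proved in the heavy quark limit without the $t$-channel cut. For QCD, the mass bound requires $I_{\rm cr}\geq 0$, and we have verified the sign of the integrand only for the nearby cut at leading chiral order. A dispersive determination of $\pi\pi\to D\bar{D}$ would test the remainder. By heavy quark symmetry the same results apply to the broad $D_{1}$ and to the bottom counterparts, where recoil is less important. An extension to $D_{s0}(2317)$ needs a replacement for Eq.~\eqref{eq:diff} with three flavors.

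\end{document}
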